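\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\RR}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[2]{\par\medskip\noindent{\it #1 step:} #2\par\smallskip\noindent}
\title{Drift homogenization without bounds:\\ a Coriolis force creates no eddy viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
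\begin{document}
\maketitle

\begin{abstract}
L.~Tartar showed that a Coriolis force $\curl(v_\ep)\times u_\ep$, with a drift $v_\ep$ bounded in $L^3$, adds a friction term to the homogenized Stokes equation and leaves the viscosity unchanged. Here no bound and no structure are imposed on the drifts. We only ask that the extra term of the limit equation be a bounded operator on the energy space. In dimension two we determine all these operators: they are exactly the Brinkman laws, the friction being a measure and the vorticity a distribution. In dimension three we prove that they never contain a second-order part, and that the symmetric ones are of order zero. Hence, no sequence of drifts produces an eddy viscosity. The three-dimensional proof rests on a Korn system satisfied by the pressures of three independent flows, and on a Korn inequality outside a set of small capacity obtained from the X-ray transform. Finally, a counter-example shows that the three-dimensional law can be nonlocal, even for drifts which tend to zero in every $L^q$ with $q<2$.
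\end{abstract}
{\bf Keywords:} Homogenization - Stokes equation - Drift - Eddy viscosity - Nonlocal effects
\par\bigskip\noindent
{\bf Mathematics Subject Classification:} 35B27 - 76M50 - 76D07

\section{Introduction}
In \cite{Tar1,Tar2} L.~Tartar studied the following model for the action of small-scale vorticity on a viscous flow in a bounded domain $\Om$ of $\RR^3$:
\begin{equation}\label{Sto}
\left\{\begin{array}{rl}
-\Delta u_\ep+\curl(v_\ep)\times u_\ep+\nabla p_\ep=f&\mbox{in }\Om\\
\dv u_\ep=0&\mbox{in }\Om\\
u_\ep=0&\mbox{on }\partial\Om.
\end{array}\right.
\end{equation}
In the plane the drift term reads $\curl(v_\ep)Ju_\ep$. This force does no work, so $u_\ep$ is bounded in $H^1_0$ whatever the size of $v_\ep$. Turbulence models usually represent small scales by an additional viscosity, called eddy viscosity, and large oscillating drifts do increase the diffusivity of a passive scalar \cite{FaPa}. Tartar found a different effect. If $v_\ep\wto v$ in $L^3$, the limit of \eqref{Sto} is the Brinkman equation
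\begin{equation}\label{Bri}
-\Delta u+\curl(v)\times u+Mu+\nabla p=f,
\end{equation}
with a nonnegative symmetric matrix $M$ and with the original viscosity.

M.~Briane and P.~G\'erard \cite{BrGe} extended this result, in dimension two, to drifts which are equi-integrable in $L^2$, and showed that Tartar's formula for $M$ fails for some $L^2$-bounded drifts. They asked for the closure of the planar problems under an $L^2$ bound, and for the right integrability of the drift in dimension three. M.~Briane \cite{Bri} treated periodic $L^2$-bounded drifts in dimension three. For the scalar analogue of \eqref{Sto} he also obtained a planar compactness result under a sign condition, and three-dimensional nonlocal effects with drifts bounded in $L^1$. The scalar problem with $L^2$-bounded drifts was studied further in \cite{BrCa}.

These results on the Stokes equation all use a bound on the drift, which provides a bound on the pressure. Without it neither the Coriolis force nor the pressure is controlled, and one might expect that any dissipative term can appear in the limit, much as in high-contrast elasticity \cite{CaSe}. Our aim is to show that this is not so: the absence of eddy viscosity is a property of the Coriolis force itself. We consider an arbitrary sequence of drifts whose limit problem has the form
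\begin{equation}\label{lim}
-\Delta u+Bu+\nabla p=f,
\end{equation}
where $B$ is any bounded operator from the energy space to its dual, local or not. We call $B$ an effective law. This notion is introduced in Section~\ref{s.law}, where Tartar's construction is also recalled.

\bigskip
In Section~\ref{s.2d}, for a simply connected planar domain, we prove (see Theorem~\ref{thm2d}) that the effective laws are exactly the bounded operators
\[
Bu=Mu+\omega Ju,
\]
where $M$ is a nonnegative symmetric matrix-valued measure and $\omega$ is a distribution. The proof uses nonlinear functions of several stream functions as test functions, and needs no estimate of the pressure.

\bigskip
Section~\ref{s.3d} deals with dimension three, where this device is not available. In Section~\ref{ss.main} we state the main result (see Theorem~\ref{thm3d}). Let $U_{x,r}$, $\Phi_{x,r}$ be two smooth divergence free fields of unit amplitude, concentrated at scale $r$ around $x$. A viscous term tested on these fields is of size $r$, and a bounded friction is of size $r^3$. We prove that every effective law satisfies, for almost every $x$,
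\[
\langle BU_{x,r},\Phi_{x,r}\rangle=o(r),\qquad\mbox{and}\qquad \langle BU_{x,r},U_{x,r}\rangle=O(r^3)\ \mbox{ if $B$ is symmetric}.
\]
This excludes every eddy viscosity, including anisotropic and non-symmetric ones, and also fractional dissipations.

The idea is the following. If $(w^i,p^i)$, $i=1,2,3$, are three solutions, the Coriolis force cancels from the expressions
\begin{equation}\label{Kil}
w^j\cdot\nabla p^i+w^i\cdot\nabla p^j.
\end{equation}
Where $w^i$ is close to $e_i$, \eqref{Kil} is close to the symmetric gradient of the vector $(p^1,p^2,p^3)$, so Korn's inequality should control the pressures. However, the three flows may degenerate on an arbitrary set of small capacity, where the pressures may be arbitrarily large. In Section~\ref{ss.Korn} we prove a Korn inequality outside such a set (see Theorem~\ref{thmK}). Korn inequalities outside an exceptional set are known in fracture mechanics \cite{CCF,CCS,Fri}, and we borrow from \cite{CCF} the idea of using the lines which avoid this set. There the strain lies in $L^p$ and the set is measured by a perimeter, whereas here the strain lies in $H^{-1}$ and the set is measured by its capacity. The main result is deduced in Section~\ref{ss.proof}.

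Finally, in Section~\ref{ss.cex} we construct drifts tending to zero in every $L^q$, $q<2$, whose effective law is of order zero but nonlocal (see Theorem~\ref{thm.cex}). So the planar characterization is false in dimension three, and no $L^q$ bound with $q<2$ ensures \eqref{Bri}.

Two questions are left open. We do not describe the degenerate limits, for which the extra term is unbounded (for instance when the flow is blocked in part of $\Om$). Nor do we determine exactly which nonlocal laws occur in dimension three.

\subsection*{Notations}
\begin{itemize}
\item $\Om$ is a bounded domain of $\RR^N$, $N=2,3$, and $J$ is the planar rotation by $\pi/2$. Repeated indices are summed.
\item $Du:=(\partial_ju_i)_{ij}$, $\Div\si:=(\partial_j\si_{ij})_i$, and $\|\cdot\|_q$ is the $L^q$ norm.
\item $\V(\Om)$, or $\V$, is the set of divergence free fields of $C_c^\infty(\Om)^N$, and $V$ is its closure in $H^1_0(\Om)^N$, with the norm $\|Du\|_2$. The Stokes operator $A:V\to V'$ is given by $\langle Au,\ph\rangle:=\int Du:D\ph$. An operator $B:V\to V'$ is nonnegative if $\langle Bu,u\rangle\ge0$ for all $u$.
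\item In $\RR^3$, $Q:=(-\frac12,\frac12)^3$, $\N h:=h*(4\pi|x|)^{-1}$, $I_1h:=h*|x|^{-2}$, and $d\theta$ is the uniform probability on $S^2$. A rigid motion is an affine field with skew-symmetric gradient.
\end{itemize}

\section{The effective laws}\label{s.law}
\subsection{Definition}
As in \cite{BrGe}, each drift $v$ belongs to $L^\infty(\Om)^N$, and the Coriolis force is the skew-symmetric operator $K_v:V\to V'$ given by
\[
\langle K_vu,\ph\rangle:=\int_\Om v\cdot(Du\,\ph-D\ph\,u)\,dx.
\]
For smooth $v$ it is the multiplication by the skew-symmetric matrix $Dv-Dv^T$. Problem \eqref{Sto} reads $u_\ep=S_{v_\ep}f$, with $S_v:=(A+K_v)^{-1}$, and we have $\|S_vf\|_V^2=\langle f,S_vf\rangle$. So $S_v$ lies in the unit ball of $\mathcal L(V',V)$, which is compact and metrizable for the weak operator topology. Limits of inverse operators will always refer to this topology. Let $\C$ be the closure of the set of all the $S_v$.

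\begin{Def}
An operator $B\in\mathcal L(V,V')$ is an {\it effective law} if $A+B$ is invertible and $(A+B)^{-1}\in\C$.
\end{Def}

Any $S\in\C$ satisfies $\|Sf\|_V^2\le\langle f,Sf\rangle$. Hence, by the Lax-Milgram theorem, $S$ comes from an effective law if and only if $\|Sf\|_V\ge c\|f\|_{V'}$ for some $c>0$. We will pass to the limit by means of oscillating test functions, in the following form.

\begin{Lem}\label{lem.test}
Let $B_n,B\in\mathcal L(V,V')$ be nonnegative. Assume that for any $\ph\in\V$ there exist $\ph_n\wto\ph$ in $V$ such that $(A+B_n)^T\ph_n\to(A+B)^T\ph$ strongly in $V'$. Then $(A+B_n)^{-1}\to(A+B)^{-1}$.
\end{Lem}
\begin{proof}
The sequence $u_n:=(A+B_n)^{-1}f$ is bounded. Passing to the limit in $\langle f,\ph_n\rangle=\langle(A+B_n)^T\ph_n,u_n\rangle$ shows that any weak limit point $u$ solves $(A+B)u=f$.
\end{proof}

Approximating a drift boundedly and almost everywhere, we deduce that any element of $\C$ is a limit of operators $S_{v_\ep}$ with $v_\ep\in C_c^\infty(\Om)^N$. Let $B$ be an effective law and fix such a sequence for $(A+B)^{-1}$. With $u\in V$ we associate
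\begin{equation}\label{ue}
u_\ep:=S_{v_\ep}(A+B)u,\qquad z_\ep:=u_\ep-u.
\end{equation}
The equation and the energy equality give
\begin{equation}\label{ze}
z_\ep\wto0\mbox{ in }V,\qquad K_{v_\ep}u_\ep=Bu-Az_\ep,\qquad\|z_\ep\|_V^2\to\langle Bu,u\rangle.
\end{equation}
In particular $B$ is nonnegative.

\subsection{The classical case}
Every bounded friction is attained. This is Tartar's construction \cite{Tar2}, with an additional concentration which makes the drifts small.

\begin{Lem}\label{lem.T}
Let $v\in C^\infty(\RR^N)^N$, and let $M\in L^\infty(\Om)^{N\times N}$ be symmetric and nonnegative. There exist $v_n\in C_c^\infty(\Om)^N$, tending to $0$ in $L^q(\Om)^N$ for every $q<2$, such that $S_{v+v_n}\to(A+K_v+M)^{-1}$.
\end{Lem}
\begin{proof}
Let $\mathcal M$ be the set of the $M$ for which this holds for every $v$. It contains $0$. By Lemma~\ref{lem.test} and a diagonal argument, it is stable under weak $L^2$ convergence. By density it is thus enough to prove that $M\in\mathcal M$ implies $M+a^2\xi\otimes\xi\in\mathcal M$, for $a\in C_c^\infty(\Om)$ and $|\xi|=1$.

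Take a unit vector $m\perp\xi$ and $\ph\in\V$. With $t:=\xi\cdot x/\ep$ and $E:=m\otimes\xi-\xi\otimes m$, set
\[
\tilde v_\ep:=\sqrt2\,a\cos t\;m,\qquad z_\ep:=\Div\big(\sqrt2\,\ep^2a\,(\xi\cdot\ph)\cos t\;E\big)\in\V.
\]
Then $z_\ep=-\sqrt2\,\ep a(\xi\cdot\ph)\sin t\;m+O(\ep^2)$ and $\Gamma_\ep:=D\tilde v_\ep-D\tilde v_\ep^T=-\sqrt2\,\ep^{-1}a\sin t\;E+O(1)\cos t$. Up to terms which tend to $0$ weakly in $L^2$, hence strongly in $V'$, we have
\[
-\Delta z_\ep-\Gamma_\ep\ph=\nabla\big(\sqrt2\,a\,(m\cdot\ph)\cos t\big),\qquad-\Gamma_\ep z_\ep=a^2(\xi\cdot\ph)\,\xi.
\]
Lemma~\ref{lem.test} with the test functions $\ph+z_\ep$ yields
\[
(A+K_{v+\tilde v_\ep}+M)^{-1}\to(A+K_v+M+a^2\xi\otimes\xi)^{-1}.
\]
Now replace $a$ by $a\,\gamma(kx_1)$, where $\gamma$ is smooth and $1$-periodic with $\int_0^1\gamma^2=1$, and let $k\to\infty$. We recover the same limit. For a given $q<2$ the integral $\int_0^1|\gamma|^q$, hence the $L^q$ norm of $\tilde v_\ep$, can be made arbitrarily small. A diagonal argument concludes.
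\end{proof}

\section{The two-dimensional Stokes equation}\label{s.2d}
In this section $\Om\subset\RR^2$ is simply connected. Thus $\V=J\nabla C_c^\infty(\Om)$, $V=J\nabla H_0^2(\Om)$, and $\|J\nabla\psi\|_V=\|D^2\psi\|_2$.

\begin{Thm}\label{thm2d}
An operator $B\in\mathcal L(V,V')$ is an effective law if and only if there exist a Radon measure $M$ on $\Om$, with values in the nonnegative symmetric matrices, and a distribution $\omega\in\mathcal D'(\Om)$, such that
\begin{equation}\label{B2d}
\langle Bu,\ph\rangle=\int_\Om\ph\cdot dM\,u+\langle\omega,Ju\cdot\ph\rangle\qquad\mbox{for all }u,\ph\in\V.
\end{equation}
\end{Thm}
\begin{Rem}
The extra dissipation is $\int u\cdot dM\,u$. It tends to zero along oscillating fields with a fixed compact support, bounded gradients and vanishing amplitude. So there is no eddy viscosity in the plane, and there is no nonlocal effect either.
\end{Rem}

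\noindent{\bf Proof of Theorem~\ref{thm2d}.}
We first derive a chain rule for $B$, similar to the one satisfied by the generator of a diffusion. We then apply it to the coordinate functions. The last step proves the converse.

\step{First}{A chain rule.}
Let $B$ be an effective law. Set $b(\psi,\phi):=\langle BJ\nabla\psi,J\nabla\phi\rangle$ and $\{\psi,\phi\}:=J\nabla\psi\cdot\nabla\phi$. Let $\Om'\Subset\Om$ be open. Let $\psi_1,\psi_2\in C_c^\infty(\Om)$ agree with $x_1,x_2$ near $\overline{\Om'}$, and let $\psi_3=\psi\in C_c^\infty(\Om')$ be arbitrary. Denote by $\psi_k^\ep=\psi_k+\zeta_k^\ep$ the stream functions of the solutions \eqref{ue} associated with $J\nabla\psi_k$. By \eqref{ze},
\begin{equation}\label{eqpsi}
\int_\Om\curl(v_\ep)\{\psi_k^\ep,\phi\}=b(\psi_k,\phi)-\int_\Om D^2\zeta_k^\ep:D^2\phi\qquad\mbox{for }\phi\in H_0^2(\Om).
\end{equation}
The functions $\zeta_k^\ep$ tend to $0$ weakly in $H_0^2$, hence uniformly and in $W^{1,4}$. Up to a subsequence, $D^2\zeta_k^\ep:D^2\zeta_l^\ep$ converges weakly-$*$ to a nonnegative symmetric $3\times3$ matrix measure $(e_{kl})$. We first extract for the block $e:=(e_{ij})_{i,j\le2}$, which then does not depend on $\psi$.

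Let $F\in C^\infty(\RR^3)$ vanish when $y':=(y_1,y_2)$ lies outside a compact subset of $\Om'$. Write $\Psi:=(\psi_1,\psi_2,\psi_3)$, and $\Psi^\ep$ likewise. By uniform convergence, $\phi_k^\ep:=1_{\Om'}\partial_kF(\Psi^\ep)$ belongs to $H_0^2(\Om)$ for small $\ep$. It converges weakly to $\phi_k:=1_{\Om'}\partial_kF(\Psi)$, and
\[
D^2\phi_k^\ep-1_{\Om'}\partial_{kl}F(\Psi)\,D^2\zeta_l^\ep\to D^2\phi_k\quad\mbox{strongly in }L^2.
\]
Moreover, $\{\psi_k^\ep,\phi_k^\ep\}=1_{\Om'}\partial_{kl}F(\Psi^\ep)\{\psi_k^\ep,\psi_l^\ep\}=0$ by antisymmetry. So the drift disappears when we put $\phi_k^\ep$ in \eqref{eqpsi} and sum over $k$. In the limit,
\begin{equation}\label{Ito}
b(\psi_k,\phi_k)=\int_{\Om'}\partial_{kl}F(\Psi)\,de_{kl}.
\end{equation}

\step{Second}{Identification of the law.}
Let $\phi\in C_c^\infty(\Om')$. Below, $i,j$ range over $\{1,2\}$. For $F=(y_3-\psi(y'))^2\phi(y')$ the left-hand side of \eqref{Ito} is zero. Hence $(-\nabla\psi,1)$ is a null vector of the nonnegative matrix measure $(e_{kl})$, so that $e_{i3}=\partial_j\psi\,e_{ij}$ in $\Om'$. The choice $F=(y_3-\psi(y'))\,\phi(y')$ then gives
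\[
b(\psi,\phi)=b(\psi_i,\phi\,\partial_i\psi)-\int\phi\,\partial_{ij}\psi\,de_{ij}.
\]
With the distributions $\langle\beta_i,\phi\rangle:=b(\psi_i,\phi)-\int\partial_j\phi\,de_{ij}$, this reads
\begin{equation}\label{bloc}
b(\psi,\phi)=\int\nabla\phi\cdot de\,\nabla\psi+\langle\beta,\phi\nabla\psi\rangle\qquad\mbox{for }\psi,\phi\in C_c^\infty(\Om').
\end{equation}
Finally, $F=\phi(y')$ gives $\dv\beta=0$, so the last term of \eqref{bloc} is skew-symmetric.

The form $b$ determines $e$ (take $\psi=\phi$ rapidly oscillating), and then $\beta$. So the objects constructed for different $\Om'$ are compatible, and \eqref{bloc} holds in $\Om$. Since $\Om$ is simply connected, $\beta=J\nabla\omega$ for some distribution $\omega$, and $\langle\beta,\phi\nabla\psi\rangle=\langle\omega,\{\psi,\phi\}\rangle$. This is \eqref{B2d} with $M:=JeJ^T$.

\step{Third}{The converse.}
Assume \eqref{B2d}. Let $\chi_n\in C_c^\infty(\Om)$ be nonnegative and equal to $1$ on any given compact set for large $n$. Let $\rho_n$ be even nonnegative mollifiers with small enough supports. By Lemma~\ref{lem.T},
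\[
B_n:=\rho_n*(\chi_nM)+\big(\rho_n*(\chi_n\omega)\big)J
\]
is an effective law. Fix $\ph\in\V$, and $\chi\in C_c^\infty(\Om)$ equal to $1$ near the support of $\ph$. For $u=J\nabla\psi\in\V$ set $\tilde u:=J\nabla(\chi\psi)$, so that $\|\tilde u\|_V\le C\|u\|_V$. For large $n$,
\[
\langle B_nu,\ph\rangle=\int\rho_n(h)\,\big\langle B\tilde u(\cdot+h),\ph(\cdot+h)\big\rangle\,dh,\qquad\langle Bu,\ph\rangle=\langle B\tilde u,\ph\rangle.
\]
Write $B^T\ph=Ag$ with $g\in V$, extended by zero. The difference of these two quantities is at most
\[
C\|u\|_V\int\rho_n(h)\big(\|D\ph(\cdot+h)-D\ph\|_2+\|Dg(\cdot-h)-Dg\|_2\big)\,dh.
\]
Hence $B_n^T\ph\to B^T\ph$ strongly in $V'$, and $(A+B)^{-1}\in\C$ by Lemma~\ref{lem.test}. \qed

\section{The three-dimensional Stokes equation}\label{s.3d}
In this section $\Om$ is any bounded domain of $\RR^3$.

\subsection{The absence of eddy viscosity}\label{ss.main}
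For $U\in\V(\RR^3)$ set $U_{x,r}(y):=U((y-x)/r)$, so that $\|U_{x,r}\|_V^2=r\|DU\|_2^2$ when this field is supported in $\Om$.

\begin{Thm}\label{thm3d}
Let $B$ be an effective law and let $\Om'\Subset\Om$ be open. There exists a finite nonnegative measure $\lambda$ on $\Om$ with the following properties.

\smallskip\noindent
$i)$ At every point $x\in\Om'$ where $\lambda(x+r\bar Q)=o(r)$, hence almost everywhere,
\[
\lim_{r\to0}\,\frac1r\,\langle BU_{x,r},\Phi_{x,r}\rangle=0\qquad\mbox{for all }U,\Phi\in\V(\RR^3).
\]
$ii)$ Assume that $\|Bu\|_{V'}^2\le c\,\langle Bu,u\rangle$ for all $u\in V$ and some $c$, which is the case if $B$ is symmetric. Then for any $U\in\V(Q)$ there is a constant $C$ such that
\[
\langle BU_{x,r},U_{x,r}\rangle\le C\,\lambda(x+r\bar Q)\qquad\mbox{whenever }x+r\bar Q\subset\Om'.
\]
\end{Thm}

\begin{Cor}\label{cor}
Assume that an effective law has the form
\[
\langle Bu,\ph\rangle=\int_\Om\mathbb A(x)Du:D\ph\,dx+\langle B_0u,\ph\rangle,
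\]
where $\mathbb A$ is a bounded measurable fourth-order tensor and $B_0:V\to V'$ is compact. Then for a.e. $x\in\Om$,
\[
\mathbb A(x)(a\otimes\xi):(a'\otimes\xi)=0\qquad\mbox{for all }\xi\in\RR^3\mbox{ and }a,a'\perp\xi.
\]
In particular, an extra term $-\Div(\nu\,Du)$ or $-\Div(\nu\,(Du+Du^T))$ can occur only with $\nu=0$.
\end{Cor}
\begin{proof}
The fields $r^{-1/2}U_{x,r}$ tend to $0$ weakly in $V$, so $B_0$ does not contribute to the limit in $i)$. At Lebesgue points of $\mathbb A$ we get $\int\mathbb A(x)DU:D\Phi\,dy=0$ for a.e. $x$ and all $U,\Phi$. It remains to take fields which oscillate in the direction $\xi$.
\end{proof}

\begin{Rem}
Since $\lambda(x+r\bar Q)=O(r^3)$ almost everywhere, $ii)$ gives the scaling of a friction, which is optimal by Lemma~\ref{lem.T}. It shows that no symmetric effective law dominates a fractional dissipation $\iint|u(x)-u(y)|^2|x-y|^{-3-2s}\,dx\,dy$, $0<s<1$, even locally, because the latter scales like $r^{3-2s}$.
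\end{Rem}

\subsection{A Korn inequality outside a set of small capacity}\label{ss.Korn}
For a nonnegative function $\eta$ on $Q$, let $X(\eta)$ be the set of the scalar, vector or matrix-valued functions of $H_0^1(Q)\cap L^\infty(Q)$ which vanish a.e. in $\{\eta=0\}$.

\begin{Thm}\label{thmK}
There exist $c,C>0$ with the following property. Let $\eta\in H^1(Q)$ satisfy $0\le\eta\le1$ and $\|1-\eta\|_{H^1}\le c$. There exist a measurable weight $\varpi$ and $\chi\in H^1(Q)$, both with values in $[0,1]$, such that
\begin{equation}\label{chi}
\|1-\chi\|_{H^1}\le C\|1-\eta\|_{H^1},\qquad\eta>0\mbox{ and }\varpi\ge1/C\mbox{ a.e. in }\{\chi>0\},
\end{equation}
and such that the following holds. If a vector field $p\in L^2(Q)$ and a third-order tensor $H\in L^2(Q)$ satisfy
\begin{equation}\label{eH}
\int_Qp\cdot\Div\si=\int_QH:\nabla\si\qquad\mbox{for all symmetric matrices }\si\in X(\eta),
\end{equation}
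then
\begin{equation}\label{Korn}
\min_{P\ \rm rigid}\int_Q\varpi\,|p-P|^2\le C\int_Q\varpi\,|H|^2.
\end{equation}
\end{Thm}

\begin{Rem}
The same weight appears on both sides of \eqref{Korn}. This is what will allow us to treat \eqref{Kil} as a perturbation of the symmetric gradient without any a priori bound on the pressures.
\end{Rem}

The test functions will be superpositions of lines which avoid an obstacle. Their $H^1$ bound comes from the classical gain of half a derivative by the X-ray transform (see \cite{Nat}), used twice.

\begin{Lem}\label{lem.X}
Let $\zeta\in H^1(\RR^3)$ have compact support, and set
\[
\Psi(x,\theta):=\Big(1-\int_\RR|\nabla\zeta|(x+t\theta)\,dt\Big)^+,\qquad(x,\theta)\in\RR^3\times S^2.
\]
Then $\theta\cdot\nabla_x\Psi=0$, and $\Psi=0$ a.e. in $\{\zeta\ge1\}\times S^2$. Moreover, for $m\in L^\infty(S^2)$,
\begin{equation}\label{Xest}
\int_{S^2}(1-\Psi)\,d\theta\le CI_1|\nabla\zeta|,\qquad\Big\|\nabla\int_{S^2}m\,\Psi\,d\theta\Big\|_2\le C\|m\|_\infty\|\nabla\zeta\|_2.
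\end{equation}
\end{Lem}
\begin{proof}
Only the last inequality is not immediate. Let $\mathcal X_\theta\rho$ be the function on $\theta^\perp$ obtained by integrating $\rho$ along the lines of direction $\theta$. Its Fourier transform is the restriction of $\hat\rho$ to $\theta^\perp$, and $\int_{S^2}\int_{\theta^\perp}h(\xi)\,d\xi\,d\theta=c\int_{\RR^3}h(\xi)|\xi|^{-1}d\xi$. Hence, for $\rho:=|\nabla\zeta|$ and $\psi\in C_c^\infty(\RR^3)$,
\[
\int_{S^2}\|\mathcal X_\theta\rho\|_{\dot H^{1/2}}^2\,d\theta\le C\|\rho\|_2^2,\qquad\int_{S^2}\|\mathcal X_\theta\partial_k\psi\|_{\dot H^{-1/2}}^2\,d\theta\le C\|\psi\|_2^2.
\]
Truncation decreases the $\dot H^{1/2}$ norm, so the first bound also holds for $1-\Psi=\min(1,\mathcal X_\theta\rho)$. By duality,
\[
\Big|\int_{\RR^3}\!\int_{S^2}m\,(1-\Psi)\,\partial_k\psi\Big|=\Big|\int_{S^2}m\int_{\theta^\perp}(1-\Psi)\,\mathcal X_\theta\partial_k\psi\Big|\le C\|m\|_\infty\|\rho\|_2\|\psi\|_2.\qedhere
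\]
\end{proof}

Consequently, let $Y$ be a box and let $g(x,\theta)$ be a polynomial in $\theta$ with coefficients in $H_0^1(Y)\cap L^\infty(Y)$. The following symmetric matrix $\si_g$ belongs to $H_0^1(Y)\cap L^\infty(Y)$, vanishes a.e. in $\{\zeta\ge1\}$, and satisfies
\begin{equation}\label{sig}
\si_g:=\int_{S^2}g\,\Psi\;\theta\otimes\theta\,d\theta,\qquad\Div\si_g=\int_{S^2}\Psi\,(\theta\cdot\nabla_xg)\,\theta\,d\theta.
\end{equation}

\medskip\noindent{\bf Proof of Theorem~\ref{thmK}.}
The first two steps construct $\varpi$ and $\chi$ from a tree of cubes. The third step reduces \eqref{Korn} to an estimate on a single cube, which is proved in the fourth and fifth steps. Let $L\ge16$ be a large absolute integer. The constants $C_0$ do not depend on $L$, while the constants $C$ may.

\step{First}{A tree of cubes.}
We divide $Q$ into $L^3$ equal cubes, called its children, and iterate. For such a cube $R$, of side $\ell(R)$, let $\eta_R$ be the mean of $\eta$ on $R$ and set
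\[
\ka(R):=\frac1{\delta\,\ell(R)\,\eta_R^2}\int_R|\nabla\eta|^2,
\]
with $\ka(R):=\infty$ if $\eta_R=0$. We call $R$ {\it quiet} if $\ka(R)\le1$. By the Poincar\'e inequality we can fix $\delta\le1/L$ so small that every child $T$ of a quiet cube $R$ satisfies $|\eta_T-\eta_R|\le\eta_R/4$. Then
\begin{equation}\label{child}
\sum_{T\ \rm child\ of\ \it R}\ka(T)\le2L\,\ka(R),
\end{equation}
so the number $n$ of non-quiet children is at most $2L\ka(R)\le2L$.

Group the quiet children into components connected through faces. In units of a child, these components have a total perimeter at most $6n$ inside $R$. By the relative isoperimetric inequality, those which fill at most half of $R$ contain at most $C_0n^{3/2}$ children altogether. So for large $L$ one component fills more than half of $R$. We call its elements the {\it good} children, and the other children {\it lost}. There are at most $C_0n^{3/2}\le C_0L^{1/2}n$ lost children.

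The cube $Q$ is quiet if $c$ is small. The tree $\mathcal T$ consists of $Q$, of its good children, of their good children, and so on. From now on a lost cube means a lost child of a cube of $\mathcal T$. Set
\[
s_R:=\sum_{R'\supsetneq R}\ka(R')\quad\mbox{for }R\in\mathcal T,\qquad s(x):=\sum_{x\in R\in\mathcal T}\ka(R),\qquad\varpi:=e^{-2s},
\]
with the convention that $s:=\infty$ on the lost cubes.

The construction is invariant under scaling. To {\it normalize} $R\in\mathcal T$ means to rescale it to $Q$ and to subtract $s_R$ from $s$. Let $\mathcal T_j$ then be the set of the cubes of $\mathcal T$ which lie $j$ generations below $R$. By \eqref{child}, $\sum_{T\in\mathcal T_j}\ka(T)\le(2L)^j\ka(R)$. Therefore
\begin{equation}\label{tail}
\Big\|\sum_{T\in\mathcal T_j}\ka(T)1_T\Big\|_2\le2^{-j}\ka(R),\qquad\big|\mbox{lost children of the cubes of }\mathcal T_j\big|\le C2^{-j}.
\end{equation}

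\step{Second}{Cut-off functions.}
For $R\in\mathcal T$ define the obstacle
\[
O_R:=R\cap\big(\{s>s_R+L\}\cup\{\eta=0\}\big).
\]
We claim that there is a nonnegative $\zeta_R\in H^1(\RR^3)$ with compact support, such that $\zeta_R\ge1$ a.e. in $O_R$ and, once $R$ is normalized,
\begin{equation}\label{zeta}
\|\nabla\zeta_R\|_2^2\le C\ka(R),\qquad|\{\zeta_R\ne0\}|\le C\ka(R)^3,\qquad\|\nabla\zeta_R\|_1\le C_0L^{-1/2}.
\end{equation}

Normalize $R$, and divide $\eta$ by $\eta_R$. Write $\ka:=\ka(R)$ and $\nu:=1_R|\nabla\eta|^2$, so that $\int\nu=\delta\ka$. Set
\[
\zeta_1:=C_1I_1\big(1_R|\nabla\eta|\big),\qquad\zeta_2:=\min\Big(1,\frac{C_1}{\delta L}\,\N\nu\Big),
\]
with a large absolute constant $C_1$. For any cube $T\subset R$ we have $|\eta-\eta_T|\le C_0I_1(1_R|\nabla\eta|)$ a.e. in $T$. So for a.e. $x\in R$ with $\zeta_1(x)<1$, we have $\eta(x)\ge\frac12$ and $\eta_T\ge\frac12$ for all the cubes $T\subset R$ containing $x$. If also $\zeta_2(x)<1$, then
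\[
\sum_{x\in T\subset R}\ka(T)\le\frac4\delta\sum_{x\in T\subset R}\frac1{\ell(T)}\int_T\nu\le\frac{C_0}\delta\,\N\nu(x)\le L.
\]
We have $\|\nabla\zeta_i\|_2^2\le C_0\ka/L$ for $i=1,2$. This follows from Plancherel's theorem for $\zeta_1$, and for $\zeta_2$ from the standard inequality
\begin{equation}\label{trunc}
\|\nabla\min(1,\N h)\|_2^2\le\int h\qquad\mbox{for }h\ge0.
\end{equation}
By the Sobolev inequality, $|\{\zeta_i>\frac12\}|\le C_0(\ka/L)^3$. Hence the functions $(2\zeta_i-1)^+$ satisfy \eqref{zeta}.

Next, consider the lost cubes $T\subset R$ such that the mean of $\eta$ on the parent of $T$ is at least $\frac12$. They are disjoint, and the non-quiet ones satisfy $\int_T\nu\ge\delta\ell(T)/8$. So the sides of the non-quiet ones add up to at most $8\ka$, and by the first step the sides of all of them add up to at most $C_0L^{1/2}\ka$. Each side is at most $1/L$. Let $\zeta_3$ be the supremum of cut-off functions equal to $1$ on these cubes $T$, supported in $2T$, with gradients bounded by $C_0/\ell(T)$. The three quantities in \eqref{zeta} are bounded for $\zeta_3$ by $C_0\sum\ell(T)$, $C_0\sum\ell(T)^3$ and $C_0\sum\ell(T)^2$ respectively, so $\zeta_3$ satisfies \eqref{zeta}. The claim follows with
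\[
\zeta_R:=(2\zeta_1-1)^++(2\zeta_2-1)^++\zeta_3.
\]

The last bound of \eqref{zeta} and the Sobolev inequality give $|O_R|\le|R|/2$ for large $L$. Moreover, $\chi:=(1-\zeta_Q)^+$ satisfies \eqref{chi}.

\step{Third}{Reduction to a single cube.}
For $R\in\mathcal T$, let $\mathcal F_R$ be the space of the fields on $R$ which are rigid on each good child and orthogonal to the rigid motions in $L^2(R,\varpi)$. Let $d_R$ be the norm of the projection of $p$ on $\mathcal F_R$. Together with the rigid motions of $Q$, these spaces form an orthogonal decomposition of $L^2(Q,\varpi)^3$. Hence
\begin{equation}\label{mart}
\min_{P\ \rm rigid}\int_Q\varpi\,|p-P|^2=\sum_{R\in\mathcal T}d_R^2.
\end{equation}

Fix a basis $(F^k)$ of the fields which are rigid on each of the $L^3$ children of $Q$ and orthogonal to the rigid motions in $L^2(Q)$. Extended by zero, they belong to $L^4\cap H^{1/4}$. We can write $F^k=\Div\si^k$, where $\si^k\in W^{1,4}\cap H^{5/4}(\RR^3)$ is symmetric and supported in $\bar Q$. Indeed, the Bogovski\u\i\ operator of $Q$ solves the divergence equation for data of zero mean supported in $\bar Q$, keeps the support in $\bar Q$, and gains one derivative in the Sobolev scales \cite{CoMc}. It first gives $\tau$ with $\Div\tau=F^k$. The skew part of $\tau$ has zero mean, so it equals $\partial_lb_{ijl}$ with $b$ skew in $i,j$. Then $\si^k_{ij}:=\tau_{ij}-\partial_l(b_{ijl}-b_{ilj}-b_{jli})$ is suitable.

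Let $\si_R^k$ be $\si^k$ transported to $R$ and multiplied by $\ell(R)^{-1/2}$. We have the Bessel inequality
\begin{equation}\label{Bes}
\sum_R\Big(\int G:\nabla\si_R^k\Big)^2\le C\|G\|_2^2\qquad\mbox{for }G\in L^2(Q).
\end{equation}
Indeed, $\nabla\si^k$ has zero mean, and its $L^2$ distance to the functions which are constant on the cubes of generation $j$ is at most $CL^{-j/4}$. So the blocks of the Gram matrix of $(\nabla\si_R^k)_R$ which link two generations at distance $j$ have norms at most $CL^{-j/4}$.

Set $\|h\|_R^2:=\int_Re^{-3(s-s_R)}|h|^2$ and $H_j:=1_{\{s\le j+1+L\}}H$. We will prove that for any $\gamma>0$ and any $R\in\mathcal T$, with $j$ the integer part of $s_R$,
\begin{equation}\label{one}
e^{2s_R}d_R^2\le C\sum_k\Big(\int H_j:\nabla\si_R^k\Big)^2+\ka(R)\big(C_\gamma\|H\|_R^2+\gamma\|p\|_R^2\big).
\end{equation}

Let us check that this implies the theorem. Multiply \eqref{one} by $e^{-2s_R}$ and sum over $R$. By \eqref{Bes} the first terms contribute at most $C\sum_je^{-2j}\|H_j\|_2^2\le C\int\varpi|H|^2$. For the others we use
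\[
\sum_{x\in R\in\mathcal T}\ka(R)\,e^{s_R}\le\int_0^{s(x)}e^t\,dt\le e^{s(x)},\quad\mbox{so that}\quad\sum_Re^{-2s_R}\ka(R)\|h\|_R^2\le\int_Q\varpi|h|^2.
\]
Thus \eqref{mart} is bounded by $C_\gamma\int\varpi|H|^2+\gamma\int\varpi|p|^2$. Equation \eqref{eH} is unchanged when the minimizing rigid motion is subtracted from $p$. Taking $\gamma=\frac12$ then gives \eqref{Korn}.

To prove \eqref{one} we normalize $R$. Then $d_R=\int e^{-2s}p\cdot F$ for some $F\in\mathcal F_R$ with $\int e^{-2s}|F|^2\le1$. Since $s\le1+L$ on at least half of each good child, we have $|F|\le C$ on the good children. We set $F:=0$ on the lost ones.

\step{Fourth}{The cubes of small energy.}
Assume that $\ka:=\ka(R)\le\ka_0<1/(2L)$. Then all the children are good. By \eqref{tail} and \eqref{zeta}, $\|1-e^{-2s}\|_2\le C\ka$. So $F$ is almost orthogonal to the rigid motions in $L^2(R)$, and
\[
F=\Div\si+P,\qquad\si=c_k\si^k,\qquad|c_k|\le C,\qquad|P|\le C\ka,
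\]
with $P$ rigid. The polynomial $g:=\frac{15}2\,\si\theta\cdot\theta-\frac32\operatorname{tr}\si$ satisfies $\int g\,\theta\otimes\theta\,d\theta=\si$. Define $\si_g$ by \eqref{sig} with $\zeta=\zeta_R$. By \eqref{Xest}, \eqref{zeta}, and the H\"older and Hardy-Littlewood-Sobolev inequalities,
\begin{gather*}
\|\nabla\si_g-\nabla\si\|_2\le C\ka^{1/2},\\
\|\Div\si_g-\Div\si\|_2\le C\big\|I_1|\nabla\zeta_R|\big\|_4\|\nabla\si\|_4\le C\|\nabla\zeta_R\|_{12/7}\le C\ka^{3/4}.
\end{gather*}
The matrix $\si_g$ and its gradient vanish a.e. in $O_R$, and $|O_R|\le C\ka^3$. Outside $O_R$ we have $s\le L$. It follows that
\[
\big\|e^{3s/2}\big(e^{-2s}F-\Div\si_g\big)\big\|_2\le C\ka^{3/4}.
\]
We now use $\si_g$ in \eqref{eH}. Since $H=H_j$ outside $O_R$ and $\|H_j\|_{L^2(R)}\le C\|H\|_R$, we get
\[
d_R\le\Big|\int H_j:\nabla\si\Big|+C\ka^{1/2}\|H\|_R+C\ka^{3/4}\|p\|_R.
\]
This gives \eqref{one} if $\ka_0=\ka_0(\gamma)$ is small enough.

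\step{Fifth}{The other cubes.}
For $\ka(R)>\ka_0$ it is enough to prove that for any $\gamma'>0$,
\begin{equation}\label{comp}
d_R\le C_{\gamma'}\|H\|_R+\gamma'\|p\|_R,
\end{equation}
with a constant independent of $\eta$ and $R$. Assume that this fails. Then there are normalized configurations, indexed by $n$, such that
\begin{equation}\label{contr}
\int_Qe^{-2s_n}p_n\cdot F_n=1,\qquad\int_Qe^{-3s_n}|p_n|^2\le C,\qquad\int_Qe^{-3s_n}|H_n|^2\to0.
\end{equation}
By a diagonal extraction, each generation of the tree is eventually independent of $n$, and the numbers $\ka_n(T)$ converge. This defines a limit tree. By \eqref{tail} we may assume that $s_n$ converges a.e. to some $s$ with values in $[0,\infty]$, which is infinite on the lost cubes of the limit tree. We may also assume that $F_n\to F$ uniformly and that $e^{-3s_n/2}p_n\wto q$ in $L^2$. Set $p:=e^{3s/2}q$ where $s<\infty$, and $p:=0$ elsewhere. We will show that $p$ is rigid in $\{s<\infty\}$.

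Let $Y$ be a cube $T$ of the limit tree, or the union $T\cup T'$ of two good children of the same parent which share a face. Let $j$ be the generation of $T$. Apply Lemma~\ref{lem.X} to $\zeta_T$, or to $\zeta_T+\zeta_{T'}$, in the $n$-th configuration. The resulting functions $\Psi_n$ converge weakly-$*$, along a subsequence, to a function $\Psi$ which is constant along lines. They vanish where $x\in Y$ and $s_n(x)>j+L$, and $\Psi$ vanishes where $x\in Y$ and $s(x)>j+L$.

Put $\si_g$ in \eqref{eH}, with $g=m(\theta)\phi(x)$, $m$ a polynomial and $\phi\in C_c^\infty(Y)$. These matrices are bounded in $H^1$ and vanish in $\{s_n>j+L\}$, so the right-hand side tends to $0$. By \eqref{Xest} and Rellich's theorem, $\Div\si_g$ converges strongly in $L^2$. So does its product with $e^{3s_n/2}$, which equals its product with $e^{3\min(s_n,j+L)/2}$. Therefore
\[
\int_Y\int_{S^2}m(\theta)\,\Psi\,(p\cdot\theta)\,(\theta\cdot\nabla\phi)\,d\theta\,dx=0.
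\]
So $p\cdot\theta$ is constant in $Y$ along almost every line of direction $\theta$ on which $\Psi>0$. Rescale $T$ to a unit cube. The first bound of \eqref{Xest} and the last bound of \eqref{zeta} give $\int_Y\int_{S^2}(1-\Psi)\le C_0L^{-1/2}$. Hence
\begin{equation}\label{pair}
\big(p(x)-p(y)\big)\cdot(x-y)=0
\end{equation}
for all pairs $(x,y)\in Y^2$ outside a set of measure at most $C_0L^{-1/2}$.

For large $L$, Chebyshev's inequality provides four affinely independent points $x_0,\dots,x_3$ of $Y$ which satisfy \eqref{pair} pairwise, and each of which satisfies \eqref{pair} with all $y$ outside a set of measure $L^{-1/4}$. The affine field $P_Y$ which agrees with $p$ at these four points is rigid. If $y$ satisfies \eqref{pair} with all four, then $p(y)-P_Y(y)$ is orthogonal to the vectors $y-x_i$, which span $\RR^3$. So $p=P_Y$ in $Y$ outside a set of measure $4L^{-1/4}\le1/10$.

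Two rigid motions which agree on a set of positive measure are equal. The good children of a cube are connected through faces, so they all have the same rigid motion. They fill more than half of their parent, so it is also the rigid motion of the parent. Thus there is a single rigid motion $P$ such that $p=P$ on nine tenths of every cube of the limit tree. By Lebesgue's density theorem, $p=P$ a.e. in $\{s<\infty\}$. Finally,
\[
\lim_n\int e^{-2s_n}p_n\cdot F_n=\int e^{-s/2}q\cdot F=\int e^{-2s}P\cdot F=\lim_n\int e^{-2s_n}P\cdot F_n=0,
\]
which contradicts \eqref{contr}. This proves \eqref{comp} and the theorem. \qed

\subsection{Proof of Theorem~\ref{thm3d}}\label{ss.proof}
The next estimate does not depend on the size of the Coriolis matrix $\Gamma$. It says that if the three constant fields are almost solutions, then $\Gamma$ acts on any other solution almost like a constant matrix.

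\begin{Pro}\label{pro}
Let $U\in\V(Q)$, $U\ne0$. There exist $\tau_0,C>0$, depending only on $U$, with the following property. Let $\Gamma\in L^\infty(Q)^{3\times3}$ be skew-symmetric. Let $w^1,w^2,w^3$ and $u=U+z$ be divergence free fields of $H^1(Q)^3$ such that
\begin{equation}\label{sys}
\Gamma w^i+\nabla p^i=\Div G^i,\qquad\Gamma u+\nabla p=\Div G\qquad\mbox{in }Q,
\end{equation}
with $p^i,p,G^i,G\in L^2(Q)$. For $\Lambda\ge1$ set
\begin{gather*}
\alpha:=\sqrt\Lambda\,\sum_i\big(\|w^i-e_i\|_{H^1}+\|G^i\|_2\big),\qquad\beta:=\|z\|_{H^1}+\|G\|_2,\\
\tau:=\alpha+\beta/\sqrt\Lambda+\|z\|_2.
\end{gather*}
If $\tau\le\tau_0$, there is a constant skew-symmetric matrix $\Pi$, with $|\Pi|\le C(\alpha+\beta)$, such that
\begin{align}
\Big|\int_QG:D\Phi-\int_Q\Pi U\cdot\Phi\Big|&\le C\tau(1+\beta)\|\Phi\|_{W^{1,\infty}}\quad\mbox{for all }\Phi\in\V(Q),\label{esta}\\
\Big|\int_QG:DU\Big|&\le C\tau(1+\beta)(\alpha+\beta).\label{estb}
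\end{align}
\end{Pro}

\begin{proof}
We remove the set where the solutions are large or degenerate, estimate the pressures outside it, and then test the equation of $u$.

\step{First}{The exceptional set.}
Let $W$ be the matrix with columns $w^i$, and let $h_1:=1_Q|DW|^2$, $h_2:=1_Q|Dz|^2/\Lambda$. For a small absolute constant $\delta_0$ set
\[
\eta:=\Big(1-\frac{|W-I|}{\delta_0}-\frac{|z|}{\sqrt\Lambda}-\min(1,\N h_1)-\min(1,\N h_2)\Big)^+.
\]
By \eqref{trunc}, $\|1-\eta\|_{H^1}\le C(\alpha+\beta)/\sqrt\Lambda\le C\tau$. Let $\varpi$ and $\chi$ be given by Theorem~\ref{thmK}. Applying this theorem again, with $\chi$ in place of $\eta$, we obtain a function $\chi'$ such that
\begin{equation}\label{chip}
\{\chi'>0\}\subset\{\chi>0\}\subset\{\eta>0\},\qquad\|1-\chi'\|_{H^1}\le C(\alpha+\beta)/\sqrt\Lambda\le C\tau.
\end{equation}

In $\{\eta>0\}$ we have $|W-I|<\delta_0$, $|z|<\sqrt\Lambda$ and $\N h_k<1$. There we can write $u=a_iw^i$, where $a:=W^{-1}u$ agrees with a bounded $H^1$ function and satisfies
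\[
|a|\le C\sqrt\Lambda,\qquad|Da|\le C\big(1+|Dz|+\sqrt\Lambda\,|DW|\big),\qquad\|a-U\|_{L^2(\eta>0)}\le C\tau.
\]
Recall the Hardy inequality $\int|\si|^2h/(1+\N h)\le\int|\nabla\si|^2$ for $h\ge0$, which follows by testing $-\Delta(1+\N h)=h$ with $|\si|^2/(1+\N h)$. It gives
\begin{equation}\label{mult}
\|\nabla(\si w^j)\|_2\le C\|\nabla\si\|_2,\qquad\|\nabla(\si a_i)\|_2\le C\sqrt\Lambda\,\|\nabla\si\|_2\qquad\mbox{for }\si\in X(\eta).
\end{equation}

\step{Second}{The pressures $p^i$.}
Let $\si\in X(\eta)$ be a symmetric matrix. Test the equation of $w^i$ with $\si_{ij}w^j$ and sum over $i$. Since $\si_{ij}\,\Gamma w^i\cdot w^j=0$, we get
\[
\int_Qp^i\,w^j\cdot\nabla\si_{ij}=\int_QG^i:D(\si_{ij}w^j).
\]
Let $P$ be the projection of $(p^1,p^2,p^3)$ on the rigid motions in $L^2(Q,\varpi)$. Set $q^i:=p^i-P^i$ and $\Pi\xi:=\xi_i\nabla P^i$. The matrix $\Pi$ is skew-symmetric and $\dv w^j=0$, so
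\[
\int_QP^i\,w^j\cdot\nabla\si_{ij}=-\int_Q\si_{ij}\,(w^j-e_j)\cdot\nabla P^i.
\]
By \eqref{mult} and the Hahn-Banach theorem, there is $H^0$ with $\|H^0\|_2\le C\alpha(1+|\Pi|)/\sqrt\Lambda$ such that $\int q^iw^j\cdot\nabla\si_{ij}=\int H^0:\nabla\si$ for all these $\si$. As $\nabla\si=0$ a.e. in $\{\eta=0\}$, the field $q$ satisfies \eqref{eH} with $|H|\le|H^0|+C_0\delta_0|q|$, where $C_0$ is absolute. For small $\delta_0$ the last term is absorbed by the left-hand side of \eqref{Korn}. Hence
\begin{equation}\label{qest}
\|q\|_{L^2(\chi>0)}\le C\alpha(1+|\Pi|)/\sqrt\Lambda.
\end{equation}

\step{Third}{The force $\Gamma u$ and the pressure $p$.}
For a vector field $\ph\in X(\chi)$, the identity $\Gamma u=a_i\Gamma w^i$ and \eqref{sys} give
\[
\int_Q\Gamma u\cdot\ph=\int_Qq^i\dv(a_i\ph)-\int_QG^i:D(a_i\ph)-\int_Q\Pi a\cdot\ph.
\]
Thus, by \eqref{mult} and \eqref{qest},
\begin{equation}\label{force}
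\Big|\int_Q(\Gamma u+\Pi U)\cdot\ph\Big|\le C(\alpha+\tau|\Pi|)\,\|D\ph\|_2.
\end{equation}
On the other hand, the equation of $u$ reads
\begin{equation}\label{equ}
\int_Q\Gamma u\cdot\ph=\int_Qp\dv\ph-\int_QG:D\ph.
\end{equation}
So $|\int p\dv\ph|\le Cm\|D\ph\|_2$, with $m:=\alpha+\beta+|\Pi|$. By Theorem~\ref{thmK} for $\chi$, the field $pe_1$ is within $Cm$ of a rigid motion in $L^2(\chi'>0)$. This set has measure at least $\frac12$. So the last two components of the rigid motion are $O(m)$, and by skew-symmetry so is the gradient of the first one. Subtracting a constant from $p$, we obtain $\|p\|_{L^2(\chi'>0)}\le Cm$.

\step{Fourth}{Conclusion.}
Let $\Phi\in\V(Q)$. Taking $\ph=\chi'\Phi$ in \eqref{equ}, with $\dv\ph=\Phi\cdot\nabla\chi'$, we deduce from \eqref{chip} that
\begin{equation}\label{GPhi}
\Big|\int_Q\Gamma u\cdot\chi'\Phi+\int_QG:D\Phi\Big|\le C\tau m\,\|\Phi\|_{W^{1,\infty}}.
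\end{equation}
Together with \eqref{force}, this bounds the left-hand side of \eqref{esta} by $C(\alpha+\tau m)\|\Phi\|_{W^{1,\infty}}$.

Write $\Pi U=\pi\times U$. Since $\curl(\pi\times U)=-(\pi\cdot\nabla)U$ and $U$ has compact support, $\Pi U$ is a gradient only if $\Pi=0$. So three fixed fields $\Phi$ give $|\Pi|\le C(\alpha+\beta+\tau m)$. For small $\tau_0$ we get $m\le C(\alpha+\beta)$, and \eqref{esta} follows.

Finally, let $\vartheta\in C_c^\infty(Q)$ be equal to $1$ on the support of $U$, and let $\ph:=\chi'\vartheta z\in X(\chi)$. By \eqref{chip} and the bound $|z|<\sqrt\Lambda$ in $\{\eta>0\}$, we have $\|D\ph\|_2\le C(\alpha+\beta)$. Also $\|\ph\|_2\le C\tau$. Since $\Gamma u\cdot u=0$, estimate \eqref{force} yields
\[
\Big|\int_Q\Gamma u\cdot\chi'U\Big|=\Big|\int_Q\Gamma u\cdot\ph\Big|\le C\tau m+C(\alpha+\tau m)(\alpha+\beta).
\]
Combined with \eqref{GPhi} for $\Phi=U$, this proves \eqref{estb}.
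\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm3d}.}
We apply Proposition~\ref{pro} on small cubes, and then treat the two parts in turn.

\step{First}{Rescaling.}
Choose $w^i\in\V$ equal to $e_i$ in $\Om'$. Let $w_\ep^i=w^i+z_\ep^i$ be the solutions \eqref{ue} associated with $w^i$, and let $g^i:=A^{-1}Bw^i$. Define $\lambda$ as the weak-$*$ limit, along a subsequence, of $\sum_i(|Dz_\ep^i|^2+|Dg^i|^2)$.

Let $x+r\bar Q\subset\Om'$ and $U\in\V(Q)$, $U\ne0$. Let $u_\ep=U_{x,r}+z_\ep$ be associated with $U_{x,r}$, and let $g:=A^{-1}BU_{x,r}$. By \eqref{ze} and de Rham's theorem, the equations \eqref{sys} hold in $x+rQ$ with
\[
\Gamma=Dv_\ep-Dv_\ep^T,\qquad G^i=D(z_\ep^i-g^i),\qquad G=D(z_\ep-g).
\]
We rescale this cube to $Q$, which multiplies $\Gamma$ by $r^2$, and the pressures and $G^i,G$ by $r$. Set
\[
k_r:=r^{-1}\lambda(x+r\bar Q),\qquad b_r(U,\Phi):=r^{-1}\langle BU_{x,r},\Phi_{x,r}\rangle.
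\]
As $\ep\to0$, the rescaled quantities satisfy $\|z\|_2\to0$, $\int_QG:D\Phi\to-b_r(U,\Phi)$, and
\begin{equation}\label{ab}
\limsup\alpha^2\le C\Lambda k_r,\qquad\limsup\beta^2\le C\big(b_r(U,U)+r^{-1}\|BU_{x,r}\|_{V'}^2\big)\le C,
\end{equation}
where $C$ depends only on $U$ and $B$.

\step{Second}{Proof of $i)$.}
Assume that $k_r\to0$. We have $|b_r(U,\Phi)|\le\|B\|\,\|DU\|_2\|D\Phi\|_2$. So any sequence $r\to0$ has a subsequence along which $b_r$ converges on $\V(\RR^3)\times\V(\RR^3)$ to a bilinear form $b$ with the same bound. We must show that $b=0$.

In \eqref{esta} let $\ep\to0$, then $r\to0$, then $\Lambda\to\infty$. The matrices $\Pi$ remain bounded. We obtain a vector $\pi(U)$ such that
\begin{equation}\label{bpi}
b(U,\Phi)=\int(\pi(U)\times U)\cdot\Phi
\end{equation}
for $\Phi\in\V(Q)$. The same argument with a fixed multiple of $r$ applies to any centered cube containing the support of a given $U\in\V(\RR^3)$. As noted above, $\pi\times U$ is a gradient only if $\pi=0$. So $\pi(U)$ does not depend on the cube, and \eqref{bpi} holds for all $\Phi\in\V(\RR^3)$.

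If $U$ and $U'$ are nonzero with disjoint supports, the linearity of $b$ and the same remark give $\pi(U)=\pi(U+U')=\pi(U')$. Hence $\pi$ does not depend on $U$. Now dilate $U$ and $\Phi$ by a factor $t\to\infty$. The integral in \eqref{bpi} is multiplied by $t^3$, while the bound on $b$ is multiplied by $t$. Therefore $b=0$.

\step{Third}{Proof of $ii)$.}
Set $e:=b_r(U,U)$. By the assumption on $B$ and \eqref{ab}, $\limsup\beta^2\le Ce$, and $e\le C$. Fix $\Lambda$ large. If $\Lambda k_r$ is small enough, then $\tau\le\tau_0$ for small $\ep$, and \eqref{estb} gives
\[
e\le C\big(\sqrt{\Lambda k_r}+\sqrt{e/\Lambda}\,\big)\big(\sqrt{\Lambda k_r}+\sqrt e\,\big),
\]
with $C$ independent of $\Lambda$. For our large $\Lambda$, Young's inequality yields $e\le C\Lambda k_r$. If $\Lambda k_r$ is not small, the same conclusion follows from $e\le C$. \qed

\subsection{A counter-example}\label{ss.cex}
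We now show that a three-dimensional effective law need not be local. The mechanism is the transmission of information along thin fibres, as in \cite{BeBo} and in the scalar example of \cite{Bri}. Here the fibres are pipes in which the fluid is free to circulate, and their radius is the critical one of \cite{CiMu,All}.

\begin{Thm}\label{thm.cex}
There exist drifts $v_\ep\in C_c^\infty(\Om)^3$, tending to $0$ in $L^q(\Om)^3$ for every $q<2$, such that $S_{v_\ep}\to(A+B)^{-1}$, where $B$ is symmetric,
\[
0\le\langle Bu,u\rangle\le C\int_\Om|u|^2\qquad\mbox{for }u\in V,
\]
and $\langle Bu,\ph\rangle\ne0$ for some $u,\ph\in\V$ with disjoint supports.
\end{Thm}

\noindent{\bf Proof of Theorem~\ref{thm.cex}.}
We construct $B$, bound it from above and from below, and compare the two bounds.

\step{First}{The pipes.}
Use cylindrical coordinates $(\varrho,t,x_3)$, with $t\in\mathbb T:=\RR/2\pi\mathbb Z$ and $y:=(\varrho,x_3)$. After a translation, $\Om$ contains a closed solid torus $\{y\in\Sigma\}$, where $\Sigma$ is a square of side $\ell$ in $\{\varrho>0\}$. In this torus we represent a field $u$ by $b:=(\varrho u_\varrho,\varrho u_3,u_t)$. Then $u$ is divergence free if and only if $b$ is divergence free in the flat variables $(y,t)$, and the $L^2$ and $H^1$ norms of $u$ and $b$ are equivalent.

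Divide $\Sigma$ into $n^2$ equal squares $\Sigma_k$ with centers $y_k$. Let $E_n$ be the union of the pipes $\{|y-y_k|<e^{-n^2}\}$, and set
\[
V_n:=\{u\in V:\ b_1=b_2=0\mbox{ in }E_n\}.
\]
Let $S_nf$ be the orthogonal projection of $A^{-1}f$ on $V_n$. The operator $S_n$ is the limit of $(A+M)^{-1}$ for the frictions $M=j\,1_{E_n}(I-e_t\otimes e_t)$ as $j\to\infty$. Up to a subsequence $S_n$ converges to a symmetric operator $S$. By Lemma~\ref{lem.T} and a diagonal argument, $S$ is a limit of operators $S_{v_\ep}$ with drifts as in the statement.

\step{Second}{The upper bound.}
Let $u\in\V$. In $\Sigma_k\times\mathbb T$, with $Y:=y-y_k$, we have $b=\curl a_k$, where
\[
a_k:=\int_0^1\big(-s\,b_3Y_2,\ s\,b_3Y_1,\ b_1Y_2-b_2Y_1\big)\,ds
\]
and $b$ is evaluated at $(y_k+sY,t)$. With $m_k(t):=|b(y_k,t)|+C_u/n$ we have $|a_k|\le C|Y|m_k$, $|Da_k|\le Cm_k$ and $|D^2a_k|\le C_u$. Let $h$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,\infty)$, and set
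\[
\phi_k:=h\Big(n^{-2}\ln\frac{\ell}{3n|Y|}\Big).
\]
For large $n$, the field $\tilde u_n$ obtained by replacing $b$ with $b-\sum_k\curl(\phi_ka_k)$ belongs to $\V$ and vanishes in $E_n$. The derivatives of $\phi_k$ of order $j=1,2$ are bounded by $Cn^{-2}|Y|^{-j}$ and vanish for $|Y|<e^{-n^2}$. Also $\sum_k\int\phi_k^2\to0$. Hence $\tilde u_n\wto u$ in $V$, and
\[
\|\tilde u_n-u\|_V^2\le Cn^{-2}\sum_k\int_{\mathbb T}m_k^2\,dt+o(1)\le C\|u\|_2^2+o(1).
\]
Since $\langle f,\tilde u_n\rangle^2\le\langle f,S_nf\rangle\|\tilde u_n\|_V^2$, we obtain
\[
\langle f,u\rangle^2\le\langle f,Sf\rangle\big(\|u\|_V^2+C\|u\|_2^2\big)\qquad\mbox{for all }f\in V',\ u\in V.
\]
So $S$ is coercive, and $S=(A+B)^{-1}$ with $B$ symmetric and nonnegative. The choice $f=(A+B)u$ gives $\langle Bu,u\rangle\le C\|u\|_2^2$.

\step{Third}{The lower bound.}
Let $g[u]$ be $b_3$ minus its mean over $t\in\mathbb T$. If $u\in V_n$, incompressibility gives $\partial_tb_3=0$ in $E_n$, so $g[u]=0$ in $E_n$.

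For $u\in\V$ let $u_n:=S_n(A+B)u$. As in \eqref{ze}, $u_n\wto u$ and $\|u_n-u\|_V^2\to\langle Bu,u\rangle$. The function $g_n:=g[u-u_n]$ tends to $0$ in $L^2$ and equals $g[u]$ in $E_n$. For fixed $t$, its means on the disk $\{|Y|<e^{-n^2}\}$ and on $\Sigma_k$ differ by at most $Cn\|\nabla_yg_n\|_{L^2(\Sigma_k)}$, by the usual logarithmic estimate (see \cite[Section~3.3]{BrGe}). We square, multiply by $n^{-2}$, sum over $k$ and integrate in $t$. In the limit,
\begin{equation}\label{low}
\int_{\Sigma\times\mathbb T}g[u]^2\le C\,\langle Bu,u\rangle.
\end{equation}

\step{Fourth}{Nonlocality.}
Assume that $\langle Bu,\ph\rangle=0$ whenever $u,\ph\in\V$ have disjoint supports. Let $y_0$ be the center of $\Sigma$, let $\phi\in C_c^\infty(\RR^2)$ be nonzero, and let $r>0$ be small. For a smooth function $\gamma(t)$, let $u[\gamma]\in\V$ be the field represented by
\[
b=\curl\big(0,\ r\,\gamma(t)\,\phi((y-y_0)/r),\ 0\big).
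\]
The swirl $u[1]$ belongs to every $V_n$, so $S_nAu[1]=u[1]$ and $Bu[1]=0$.

Take $\gamma$ equal to $1$ on $[0,\pi]$ and supported in $[-r,\pi+r]$. Take $\gamma_1$ equal to $1$ on $[r,\pi-r]$ and supported in $(0,\pi)$. Choose both with values in $[0,1]$ and with derivatives $O(1/r)$. The fields $u[\gamma]-u[1]$ and $u[\gamma_1]$ have disjoint supports, so $\langle Bu[\gamma],u[\gamma_1]\rangle=0$. By the Cauchy-Schwarz inequality for $B$ and the upper bound,
\[
\langle Bu[\gamma],u[\gamma]\rangle\le\langle Bu[\gamma-\gamma_1],u[\gamma-\gamma_1]\rangle\le C\|u[\gamma-\gamma_1]\|_2^2\le Cr^3.
\]
But \eqref{low} gives $\langle Bu[\gamma],u[\gamma]\rangle\ge cr^2$. This is a contradiction for small $r$. \qed

\end{document}
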